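\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cB{\mathcal B}
\def\cH{\mathcal H}
\def\cQ{\mathcal Q}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\PG{{\rm PG}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\fH{\mathfrak H}
\def\fP{\mathfrak P}
\def\w{\omega}

\begin{document}

\title{Weighted $4$-ovoids of $\cH(5,p^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is not known whether the Hermitian polar space $\cH(5,q^2)$, $q>2$, has an ovoid. We show that for infinitely many $q$ it comes within a constant factor of having one. For every prime $p\equiv 2\pmod 3$, $p\ge5$, we construct a weighted $4$-ovoid of $\cH(5,p^2)$. Its points have weight one, apart from the $p+1$ points of a hyperbolic line. The construction reduces modulo $p$ the solutions of a norm equation in three Hurwitz quaternions. The same solutions map to the symplectic polar space $\cW(5,3)$, and this yields two families of unweighted sets. The first consists of partial ovoids with more than $p^5/7$ points, against the ovoid number $p^5+1$. The second consists of sets meeting every generator in one or four points, and at least $81/91$ of the generators in exactly one. For every odd prime $p$ we obtain a weighted $m$-ovoid of $\cH(5,p^2)$ with $m\in\{4,6,12\}$.
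\end{abstract}

\noindent\emph{Mathematics Subject Classification (2020):} Primary 51E20. Secondary 51A50, 11H06.

\section{Introduction}

Let $h$ be a non-degenerate Hermitian form on a $6$-dimensional vector space over $\F_{q^2}$. The totally isotropic subspaces of $h$ form the polar space $\cH(5,q^2)$, whose \emph{generators} are planes of $\PG(5,q^2)$. There are $(q+1)(q^3+1)(q^5+1)$ generators, and each point lies on $(q+1)(q^3+1)$ of them. A non-degenerate line of $\PG(5,q^2)$ carries $q+1$ pairwise non-collinear points of $\cH(5,q^2)$; we call this set of points a \emph{hyperbolic line}.

An \emph{$m$-ovoid} of a polar space is a point set having exactly $m$ points in each generator \cite{ST}, and an \emph{ovoid} is a $1$-ovoid. A \emph{partial ovoid} has at most one point in each generator. By a \emph{weighted $m$-ovoid} we mean a function $w$ from the points to the \emph{non-negative} integers whose sum over each generator is $m$. Weighted versions of ovoids are studied in \cite{BDI}. By double counting, a weighted $m$-ovoid of $\cH(5,q^2)$ has total weight $m(q^5+1)$, and a partial ovoid has at most $q^5+1$ points.

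The central question of the subject is which $m$ occur, and in particular how small $m$ can be. The symplectic space $\cW(5,q)$ has no ovoid \cite{Thas}, and the least possible $m$ tends to infinity with $q$ \cite{BKLP}. For $q$ even, Ceria and Pavese \cite{CP} gave new $(q+1)$-ovoids of $\cW(5,q)$ and settled the case $q=2$. For recent progress on the symplectic spectrum see \cite{Zou}.

Much less is known for $\cH(5,q^2)$, the smallest Hermitian space for which the existence of ovoids is undecided. Moorhouse's $p$-rank bound \cite{MoH} rules out ovoids when the rank is large compared with the characteristic, but it never applies in rank three. De Beule and Metsch \cite{DM} proved that $\cH(5,4)$ has no ovoid; see also \cite{BDI}. On the constructive side, a non-tangent hyperplane gives a $(q^2+1)$-ovoid. We know of no earlier family, weighted or not, in which $m$ stays bounded as $q$ grows. The largest partial ovoids that we know from the literature have order $q^4$; see \cite{CDPS}.

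We prove that $\cH(5,q^2)$ behaves quite differently from $\cW(5,q)$.

\begin{theorem}\label{main}
Let $p\ge5$ be a prime with $p\equiv2\pmod3$. Then $\cH(5,p^2)$ contains a hyperbolic line $\ell$ and a set $\cR$ of $4(p^5-p)$ points with the following properties.
\begin{enumerate}
\item[(i)] A generator disjoint from $\ell$ contains exactly four points of $\cR$, and they are collinear. A generator meeting $\ell$ contains no point of $\cR$. Hence weight $1$ on $\cR$ and weight $4$ on $\ell$ define a weighted $4$-ovoid.
\item[(ii)] The set $\cR$ is the disjoint union of $28$ partial ovoids, and $\cH(5,p^2)$ has a partial ovoid with at least $(p^5-p)/7+p+1$ points.
\item[(iii)] Some subset of $\cR\cup\ell$ meets every generator in one or four points, and at least $81/91$ of the generators in exactly one point.
\end{enumerate}
\end{theorem}

Thus the bound $q^5+1$ for partial ovoids cannot be improved, for all $q$, by a factor larger than $7$. Likewise, no argument that is valid for weighted $m$-ovoids can show that $m$ grows with $q$. We stress what is not achieved. We do not decide whether $\cH(5,q^2)$ has an ovoid. Nor do we obtain an unweighted $m$-ovoid with bounded $m$, because of the $p+1$ points of weight four.

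The idea of reducing short lattice vectors modulo $p$ is due to Conway, Kleidman and Wilson \cite{CKW}, who obtained ovoids of $\cQ^+(7,p)$ from $E_8$. It was developed further by Moorhouse \cite{MoE}. Passing from a generator to a rescaled sublattice is a form of Kneser's neighbour method \cite{Kn}. What is new here is the use of $E_8\oplus D_4$ with its Eisenstein structure, which brings $m$ down to $4$, together with the determination of the multiple points and the map to $\cW(5,3)$.

In Section~\ref{constr} we construct the weighted $m$-ovoids, see Theorem~\ref{weighted}, and describe their intersection with a generator. In Section~\ref{mult} we locate the multiple points and prove part (i). Parts (ii) and (iii) are proved in Section~\ref{sympl}.

\section{Constructions}\label{constr}

From now on $p$ is an odd prime. All lattices are positive definite. The \emph{norm} of a vector $v$ is $(v,v)$, and the \emph{determinant} of a lattice is that of a Gram matrix over $\Z$. An integral lattice is \emph{even} if all its norms are even. We use two classical results; both can be found in \cite{CS}.

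\begin{enumerate}
\item[(K)] (Kneser \cite{Kn}.) An integral lattice of rank $12$ and determinant $1$ is isometric to $\Z^{12}$, $E_8\oplus\Z^4$ or $D_{12}^+$. The vectors of even norm in these lattices form $D_{12}$, $E_8\oplus D_4$ and $D_{12}$, respectively.
\item[(KZ)] (Korkine and Zolotareff.) A lattice of rank $4$ and determinant $4$ with no non-zero vector of norm less than $2$ is isometric to $D_4$.
\end{enumerate}

\subsection{Weighted $m$-ovoids of $\cH(5,p^2)$ from Hurwitz quaternions}

Let $\w=(-1+i+j+k)/2$, and let $\fH=\Z i+\Z j+\Z k+\Z\w$ be the ring of Hurwitz quaternions. Let $\fP=(1+i)\fH$. This is the two-sided ideal of elements of even norm, and $\fH/\fP\simeq\F_4$. With the inner product ${\rm Re}(x\bar y)$, the lattice $\fP$ is $D_4$ and $\fH$ is its dual $D_4^*$. The lattice $\fH$ has determinant $1/4$ and is spanned by its $24$ vectors of norm $1$. Put
\begin{align*}
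\Gamma&=\{(x,y,z)\in\fH^3\colon x-y\in\fP\},\\
\Lambda&=\{(x,y,z)\in\Gamma\colon z\in\fP\},\\
\Gamma_0&=\{(0,0,z)\colon z\in\fH\},
\end{align*}
with inner product $(u,v)={\rm Re}(u_1\bar v_1+u_2\bar v_2+u_3\bar v_3)$. The first two coordinates form an even unimodular lattice of rank $8$. Hence
\[
\Lambda\simeq E_8\oplus D_4,\qquad \Gamma=\Lambda^*\simeq E_8\oplus D_4^*.
\]
Vectors of $\Lambda$ have even norm, and vectors of $\Gamma\setminus\Lambda$ have odd integral norm. Every vector of norm $1$ in $\Gamma$ lies in $\Gamma_0$. Left multiplication by a unit of $\fH$ is an isometry preserving $\Gamma$, $\Lambda$ and $\Gamma_0$.

Let $V=\Gamma/p\Gamma$, and write $[v]$ for the image in $V$ of $v\in\Gamma$. Since $\Gamma/\Lambda$ has order $4$, the lattice $\Lambda$ maps onto $V$. The norm induces a non-degenerate quadratic form on the $12$-dimensional $\F_p$-space $V$. Its discriminant is a square, so it is hyperbolic. The set that we reduce modulo $p$ is
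\[
S=\{v\in\Gamma\colon (v,v)=p\}.
\]
Non-zero vectors of $p\Gamma$ have norm at least $p^2$. Hence $[v]$ is a non-zero singular vector for every $v\in S$.

For a totally singular $6$-dimensional $\F_p$-subspace $M$ of $V$ put
\[
\Gamma_M=\{v\in\Gamma\colon[v]\in M\},\qquad \Lambda_M=\Lambda\cap\Gamma_M,\qquad S_M=S\cap\Gamma_M .
\]

\begin{lemma}\label{count}
With the inner product $(\cdot,\cdot)/p$, the lattice $\Lambda_M$ is isometric to $E_8\oplus D_4$ or to $D_{12}$, and $\Gamma_M$ is its dual. In both cases $|S_M|=24$.
\end{lemma}
\begin{proof}
Let $L$ denote $\Lambda_M$ with the inner product $(\cdot,\cdot)/p$. The norms in $\Lambda_M$ are even and divisible by $p$, so $L$ is an even integral lattice. Since $\Lambda_M$ has index $p^6$ in $\Lambda$, we have $\det L=4\cdot p^{12}/p^{12}=4$.

If $u\in\Gamma_M$ and $v\in\Lambda_M$, then $(u,v)$ is an integer divisible by $p$. Hence $\Gamma_M\subseteq L^*$. From $p\Gamma\subseteq\Gamma_M$ and $p\Gamma+\Lambda=\Gamma$ we get
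\begin{equation}\label{quot}
\Gamma_M/\Lambda_M\simeq\Gamma/\Lambda\simeq(\Z/2\Z)^2 .
\end{equation}
Comparing indices gives $\Gamma_M=L^*$.

Take $u\in\Gamma_M\setminus\Lambda_M$. Then $(u,u)/p$ is an odd integer and $2u\in L$. Therefore $L+\Z u$ is an integral lattice of determinant $1$, and its vectors of even norm are exactly those of $L$. By (K), $L$ is isometric to $E_8\oplus D_4$ or to $D_{12}$.

Finally, $S_M$ is the set of vectors of norm $1$ in $L^*$. In $E_8\oplus D_4^*$ these are the $24$ minimal vectors of $D_4^*$. The lattice $D_{12}^*$ is the union of $\Z^{12}$ and $\Z^{12}+(\frac12,\dots,\frac12)$. The second part has minimal norm $3$, so the vectors of norm $1$ are the $24$ vectors $\pm e_1,\dots,\pm e_{12}$.
\end{proof}

We now make $V$ into a Hermitian space. In each of the three cases below we obtain a structure of $\F_{p^2}$-space on $V$, a Hermitian form $h$ whose values $h([v],[v])$ are the norms modulo $p$, and a group $U$ of isometries of $\Gamma$ acting on $V$ by scalars.

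\begin{enumerate}
\item[(a)] Let $p\equiv2\pmod3$. The ring $\Z[\w]$ acts on $\Gamma$ by left multiplication. Let $h(u,v)$ be the orthogonal projection of the quaternion $u_1\bar v_1+u_2\bar v_2+u_3\bar v_3$ onto the field $\Q(\w)$. Then $h$ is a Hermitian form over $\Q(\w)$ with real part $(\cdot,\cdot)$. Put $\theta=\w-\bar\w$, so that $\theta^2=-3$. For $u,v\in\Gamma$ and $\lambda\in\Z[\w]$, the trace of $\lambda h(u,v)$ is the integer $2(\lambda u,v)$. Hence
\begin{equation}\label{different}
\theta h(u,v)\in\Z[\w]\qquad\mbox{for all }u,v\in\Gamma .
\end{equation}
As $\Z[\w]/(p)\simeq\F_{p^2}$ and $p\ne3$, the form $h$ can be reduced modulo $p$. We take $U=\{\pm1,\pm\w,\pm\bar\w\}$.
\item[(b)] Let $p\equiv3\pmod4$. We proceed as in (a) with $\Z[i]$ in place of $\Z[\w]$. Now $2h$ takes values in $\Z[i]$, and $U=\{\pm1,\pm i\}$.
\item[(c)] Let $p$ be any odd prime. A non-degenerate Hermitian form $h$ on $\F_{p^2}^6$ gives a quadratic form $h(x,x)$ over $\F_p$. This form is hyperbolic, since it vanishes on a generator. We identify $V$ with $\F_{p^2}^6$ by any isometry, and take $U=\{\pm1\}$.
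\end{enumerate}

In every case $h$ is non-degenerate on $V$, because the quadratic form is. So $(V,h)$ defines $\cH(5,p^2)$. We regard its points and generators as subspaces of $V$. For a point $P$ of $\cH(5,p^2)$ put
\[
w(P)=\frac{|\{v\in S\colon[v]\in P\}|}{|U|}.
\]

\begin{theorem}\label{weighted}
The function $w$ is a weighted $m$-ovoid of $\cH(5,p^2)$, where $m=4$ in case {\rm(a)}, $m=6$ in case {\rm(b)} and $m=12$ in case {\rm(c)}.
\end{theorem}
\begin{proof}
The group $U$ acts freely on $\{v\in S\colon[v]\in P\}$, so $w(P)$ is a non-negative integer. A generator $M$ is a totally singular $6$-dimensional $\F_p$-subspace of $V$. Each $v\in S_M$ has $[v]\ne0$, and so reduces into exactly one point of $M$. By Lemma~\ref{count}, the sum of $w$ over $M$ is $24/|U|$.
\end{proof}

\begin{remark}
Counting the total weight gives $|S|=24(p^5+1)$. For $p=3$ this is easily checked directly. There are $96$ vectors of norm $3$ in $\Gamma_0$, and $240\cdot24$ sums of a root of $E_8$ and a vector of norm $1$. The total is $5856=24\cdot244$.
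\end{remark}

\subsection{The four vectors of a generator}

For the rest of the paper $p\equiv2\pmod3$, $p\ge5$, and we are in case (a). For a generator $M$, the set $S_M$ splits into four $U$-orbits. Let $v_1,v_2,v_3,v_4$ be representatives, and let $N_M$ be the $\Z$-span of $S_M$. It is a $\Z[\w]$-module.

\begin{lemma}\label{tetra}
The lattice $N_M$ has rank $4$ over $\Z$ and determinant $p^4/4$. If $a\ne b$, then $v_a,v_b$ is a $\Z[\w]$-basis of $N_M$, and $|h(v_a,v_b)|^2=p^2/3$.
\end{lemma}
\begin{proof}
Multiplication by $\w$ preserves $\Gamma_M$ and $\Lambda_M$. It permutes cyclically the three non-zero classes of $\Gamma/\Lambda\simeq\fH/\fP$. By \eqref{quot} it does the same on $\Gamma_M/\Lambda_M$, so these three classes have the same minimal norm. The three non-zero classes of $D_{12}^*/D_{12}$ have minimal norms $1$, $3$ and $3$. Hence Lemma~\ref{count} leaves only $E_8\oplus D_4$. It follows that $N_M$ is a copy of $D_4^*$ with the inner product multiplied by $p$. In particular it has rank $4$, determinant $p^4/4$ and minimal norm $p$.

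The module $N_M\cap\Q(\w)v_a$ is free of rank one over $\Z[\w]$. The vector $v_a$ has minimal norm, so it generates this module, and the vectors of norm $p$ in it are those of $Uv_a$. Therefore $v_a$ and $v_b$ are independent over $\Q(\w)$.

Let $t$ be the index of $A=\Z[\w]v_a+\Z[\w]v_b$ in $N_M$. The lattice $\Z[\w]$ has determinant $3/4$. Hence
\[
\frac{9}{16}\left(p^2-|h(v_a,v_b)|^2\right)^2=\det A=\frac{t^2p^4}{4},
\]
that is, $p^2-|h(v_a,v_b)|^2=2tp^2/3$. The left-hand side is at most $p^2$, so $t=1$ and $|h(v_a,v_b)|^2=p^2/3$.
\end{proof}

\begin{cor}\label{dichotomy}
For every generator $M$, exactly one of the following holds.
\begin{enumerate}
\item[(1)] The vectors $v_1,\dots,v_4$ reduce to four distinct collinear points, each of weight $1$.
\item[(2)] The lattice $N_M$ reduces onto a single point, which has weight $4$.
\end{enumerate}
All other points of $M$ have weight $0$.
\end{cor}
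\begin{proof}
By Lemma~\ref{tetra}, the image of $N_M$ in $V$ is spanned over $\F_{p^2}$ by any two of the non-zero vectors $[v_a]$. If this image has dimension $2$, they are pairwise independent. If it has dimension $1$, they all span it. The weight of a point $P$ of $M$ is the number of indices $a$ with $[v_a]\in P$.
\end{proof}

\section{The multiplicity issue}\label{mult}

We now determine where case (2) of Corollary~\ref{dichotomy} occurs. The sublattice $\Gamma_0$ is an orthogonal direct summand of $\Gamma$, of rank $2$ over $\Z[\w]$. Its image in $V$ is therefore a non-degenerate line of $\PG(5,p^2)$. Let $\ell$ be the corresponding hyperbolic line.

\begin{prop}\label{heavy}
A point $P$ has weight $4$ if and only if $P\in\ell$.
\end{prop}
\begin{proof}
All norms in $\Gamma$ are integers. So $\Gamma$ becomes an even integral lattice when its inner product is doubled.

Suppose that $w(P)=4$, and let $M$ be a generator through $P$. By Corollary~\ref{dichotomy}, the map $N_M/pN_M\to V$ has image $P$. Its kernel thus has dimension one over $\F_{p^2}$. Choose $u\in N_M\setminus pN_M$ with $u\in p\Gamma$, and put
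\[
N'=N_M+\Z[\w]\frac{u}{p}\subseteq\Gamma .
\]
Then $N_M$ has index $p^2$ in $N'$, so $\det N'=1/4$. With the doubled inner product, $N'$ is an even lattice of rank $4$ and determinant $4$. By (KZ) it is isometric to $D_4$, and hence it is spanned by its roots. These are vectors of norm $1$ in $\Gamma$, so they lie in $\Gamma_0$. Therefore $N_M\subseteq\Gamma_0$ and $P\in\ell$.

Conversely, let $P\in\ell$ and put $K=\{v\in\Gamma_0\colon[v]\in P\}$. This lattice has index $p^2$ in $\Gamma_0$, and its norms are divisible by $p$. With the inner product $2(\cdot,\cdot)/p$ it is even, of rank $4$ and of determinant
\[
\frac14\cdot p^4\cdot\frac{2^4}{p^4}=4 .
\]
By (KZ) it is isometric to $D_4$. Its $24$ roots belong to $S$ and reduce into $P$. Hence $w(P)\ge4$, and equality holds by Theorem~\ref{weighted}.
\end{proof}

Let $\cR$ be the set of points of weight $1$.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
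By Corollary~\ref{dichotomy} and Proposition~\ref{heavy}, the function $w$ equals $4$ on $\ell$, equals $1$ on $\cR$, and vanishes elsewhere. A generator is in case (2) of Corollary~\ref{dichotomy} if it meets $\ell$, and in case (1) otherwise. The total weight is $4(p^5+1)$, so $|\cR|=4(p^5+1)-4(p+1)=4(p^5-p)$.
\end{proof}

\begin{cor}\label{lines}
A line of $\cH(5,p^2)$ contains $0$, $1$ or $4$ points of $\cR$, and exactly $(p^3+1)(p^5-p)$ lines contain four. No point of $\cR$ is collinear with a point of $\ell$.
\end{cor}
\begin{proof}
Two collinear points lie in a common generator. This gives the intersection numbers and the last assertion. A generator contains at most one point of $\ell$, so the number of generators disjoint from $\ell$ is
\begin{equation}\label{generic}
(p+1)(p^3+1)\left((p^5+1)-(p+1)\right)=(p+1)(p^3+1)(p^5-p).
\end{equation}
Each of them contains exactly one line with four points of $\cR$. Each such line lies in $p+1$ generators, all disjoint from $\ell$.
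\end{proof}

\section{Point sets of $\cH(5,p^2)$ from $\cW(5,3)$}\label{sympl}

To obtain unweighted sets we reduce $S$ a second time, now modulo $\theta$. Since $\Z[\w]/(\theta)\simeq\F_3$, the quotient $\Gamma/\theta\Gamma$ is a $6$-dimensional vector space over $\F_3$. By \eqref{different} we may define
\[
s(u,v)=\theta h(u,v)\bmod\theta,\qquad u,v\in\Gamma .
\]

\begin{lemma}\label{form}
The map $s$ induces a non-degenerate alternating form on $\Gamma/\theta\Gamma$.
\end{lemma}
\begin{proof}
By \eqref{different}, $s(u,v)=0$ whenever $u$ or $v$ lies in $\theta\Gamma$. Hence $s$ induces an $\F_3$-bilinear form. It is alternating because $h(u,u)$ is an integer.

Suppose that $s(u,v)=0$ for all $v\in\Gamma$. Then $h(u/\theta,v)\in\theta^{-1}\Z[\w]$ for all $v\in\Gamma$. Taking traces gives $2(u/\theta,v)\in\Z$. So $2u/\theta$ lies in $\Gamma^*=\Lambda\subseteq\Gamma$. As $2$ is invertible modulo $\theta$, it follows that $u\in\theta\Gamma$.
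\end{proof}

Let $\cW(5,3)$ be the symplectic polar space of $s$. A point $P\in\cR$ comes from a unique orbit $Uv\subseteq S$. Norms in $\theta\Gamma$ are divisible by $3$, so $v\notin\theta\Gamma$. Moreover $U$ acts on $\Gamma/\theta\Gamma$ by $\pm1$. Thus $v$ determines a point $\pi(P)$ of $\cW(5,3)$ which depends only on $P$.

\begin{prop}\label{transfer}
Let $M$ be a generator of $\cH(5,p^2)$ disjoint from $\ell$. Then $\pi$ maps the four points of $M\cap\cR$ bijectively onto the four points of a non-isotropic line of $\PG(5,3)$.
\end{prop}
\begin{proof}
For $a\ne b$, Lemma~\ref{tetra} shows that $\theta h(v_a,v_b)$ has norm $p^2$. So it is not divisible by $\theta$, and $s(v_a,v_b)\ne0$. Hence the four image points are pairwise non-orthogonal, and in particular distinct. They lie in the image of $N_M$, which has dimension at most $2$ over $\F_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
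Let $g$ be a generator of $\cW(5,3)$. By Proposition~\ref{transfer}, two collinear points of $\cR$ have non-orthogonal images. Hence $\pi^{-1}(g)$ is a partial ovoid of $\cH(5,p^2)$.

The points of $\cW(5,3)$ can be partitioned into $28$ generators. For instance, take the one-dimensional $\F_{27}$-subspaces of $\F_{27}^2$, with the trace of the determinant as alternating form. The preimages of these generators partition $\cR$ into $28$ partial ovoids. One of them has at least $|\cR|/28=(p^5-p)/7$ points. By Corollary~\ref{lines}, it remains a partial ovoid when the $p+1$ points of $\ell$ are added.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Each point of $\PG(5,3)$ lies on $121$ of the $364$ hyperplanes. By averaging, there is a hyperplane $\Pi$ with
\[
|\pi^{-1}(\Pi)|\le\frac{121}{364}\,|\cR|=\frac{121}{91}\,(p^5-p).
\]
Put $\cB=\pi^{-1}(\Pi)\cup\ell$. A generator meeting $\ell$ contains exactly one point of $\cB$. A line of $\PG(5,3)$ has one or four points in $\Pi$. So, by Proposition~\ref{transfer}, a generator disjoint from $\ell$ contains one or four points of $\cB$.

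Let $\varepsilon$ be the proportion of the generators disjoint from $\ell$ that contain four points of $\cB$. Each point of $\cR$ lies on $(p+1)(p^3+1)$ generators, all disjoint from $\ell$. Counting incidences and using \eqref{generic}, we find
\[
1+3\varepsilon=\frac{|\pi^{-1}(\Pi)|}{p^5-p}\le\frac{121}{91}.
\]
Hence $\varepsilon\le10/91$, as required.
\end{proof}

\begin{remark}
The map $\pi$ does not produce an ovoid. For a set $X$ of points of $\PG(5,3)$ to do so through Proposition~\ref{transfer} alone, it would have to meet every non-isotropic line in exactly one point. Such a set would have $364/4=91$ points. These points would be pairwise orthogonal, and so would lie in a plane, which has only $13$ points. We do not know whether $\cH(5,p^2)$ has a weighted $m$-ovoid with $1\le m\le3$ for some $p$, or unweighted non-empty $m$-ovoids with $m$ bounded for infinitely many $p$.
\end{remark}

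\end{document}
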